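\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern, microtype}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[small]{titlesec}
\usepackage[margin=1.2in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=\upshape(\roman*)}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\bf\Large The size of Wyner's auxiliary variable:\\ duality, quadrature, and tight cardinality bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
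\maketitle

\begin{abstract}
The common information of two random variables with $m$ and $n$ values is a minimum over an auxiliary variable. Wyner showed in 1975 that $mn$ values of the auxiliary always suffice. We prove that $(m-1)(n-1)$ values can be necessary, for all $m,n\geq 2$ and on an open set of sources, so that his bound is asymptotically tight. For $m=2$ we find the exact answer, which is $n$ rather than $2n$, and we show that the optimal auxiliary of a full-support source is unique. The lower bound extends to the Gray--Wyner network, and both results extend to distributed channel synthesis. The proofs combine convex duality with Gaussian quadrature.
\end{abstract}

\section{Introduction}

Many limits in information theory are expressed as optimization problems over an auxiliary random variable. To evaluate such a formula one needs a bound on the alphabet of the auxiliary, and the usual source of these bounds is Carath\'eodory's theorem. That argument counts constraints and ignores the objective. It therefore gives no indication of how many values an optimal auxiliary actually needs.

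A basic instance is the \emph{common information} of \citet{wyner}. For random variables $X$ and $Y$ with $m$ and $n$ values, it is defined as
\begin{equation}\label{eq:C}
C(X;Y)=\min_{W\colon X-W-Y} I(X,Y;W),
\end{equation}
where $X-W-Y$ means that $X$ and $Y$ are independent given $W$. It is the least rate of shared randomness with which two parties can simulate the pair $(X,Y)$. Wyner proved that the minimum is attained by an auxiliary with at most $mn$ values, and this has been the standard bound for fifty years.

There are reasons to suspect that it is far too large. Conditional independence can always be achieved with $\min\{m,n\}$ values, by taking $W=X$ or $W=Y$. The familiar examples also have small optimal auxiliaries: two values for the doubly symmetric binary source \citep{wyner}, and at most three for the binary erasure source \citep{cuff}. To our knowledge, it has not been known whether an alphabet of order $mn$ is ever needed, nor what the right bound is when one of the two variables is binary.

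In this paper we answer both questions. Let $K(m,n)$ be the smallest number of auxiliary values that suffices in \eqref{eq:C} for every source on alphabets of sizes $m$ and $n$. We prove that
\begin{equation}\label{eq:main}
(m-1)(n-1)\leq K(m,n)\leq mn
\qquad\text{and}\qquad
K(2,n)=n
\end{equation}
for all $m,n\geq2$. Hence $K(m,n)/mn\to1$ as both alphabets grow, at any relative rate. For $m,n\geq3$ we do not determine the exact value of $K(m,n)$: an additive gap of $m+n-1$ remains.

\bigskip

We begin with the lower bound. The dual of \eqref{eq:C} is a problem about matrices $A$ for which the function
\[
H(p)+H(q)+p^\top Aq
\]
of two probability vectors is nowhere positive. The values of an optimal auxiliary correspond to zeros of this function. Rather than solving the problem for a given source, we construct a matrix $A$ with many zeros and read off the source from them.

The construction takes place in a regime where each variable has one dominant symbol and all other symbols are rare. In this regime, separate groups of rare symbols contribute additively to the dual function. Gauss--Laguerre quadrature shows that one rare symbol of $X$, coupled to $s$ rare symbols of $Y$, can create $s+1$ zeros. We use two such groups, with the roles of $X$ and $Y$ exchanged. Their zeros combine freely and form a grid of $(m-1)(n-1)$ points.

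\bigskip

We then turn to binary $X$, where the constraint count overstates the answer by a factor of two. The reason is a property of the binary entropy function $h$. The map $t\mapsto e^{-h(t)}$ is the Laplace transform of a positive measure, built from two Landau distributions. The dual constraint compares this transform with a sum of $n$ exponentials, and the two can touch at no more than $n$ points. The same argument shows that the optimal auxiliary is unique when the source has full support. It also yields a closed formula for the common information of a nonparametric family of sources in which $X$ is binary and $Y$ is continuous.

Finally, we record the consequences for two coding problems that contain \eqref{eq:C} as an extreme case, the Gray--Wyner network and distributed channel synthesis.

\subsection{Related literature}

\paragraph{Common information.} \citet{witsenhausen} gave a dual characterization of \eqref{eq:C} and used it to evaluate the common information of several small or structured sources. \citet{bjlp} developed this duality in connection with the nonnegative rank. Our Lemma~\ref{lem:dual} is a form of their characterization and is not new. \citet{sula} give lower bounds for continuous sources, \citet{bruno} show that computing $C(X;Y)$ is NP-hard, and \citet{karakasis} discuss how uniqueness of the minimizer differs from uniqueness of a nonnegative factorization. See \citet{yutan} for a survey.

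\citet{kle} study the \emph{common entropy}, in which $I(X,Y;W)$ is replaced by $H(W)$. For that problem they prove both the bound $mn$ and the bound $2^{\min\{m,n\}}-1$. By \eqref{eq:main}, no bound that depends only on the smaller alphabet can hold for Wyner's problem.

\paragraph{Cardinality bounds.} Carath\'eodory's theorem is not the only way to bound an auxiliary, as the perturbation method of \citet{gohari} shows. The results closest to ours concern the information bottleneck, where the classical bound is $m+1$. \citet{benger} prove that it is tight for $m\geq3$, and \citet{tang} prove that two values suffice for $m=2$. There the question is about a single value. In Wyner's problem the order of growth is at stake.

\paragraph{Quadrature and contact sets.} Bounding the support of an optimal measure by counting the zeros of a dual function is a classical technique \citep{karlin}. It has been applied to mixture likelihoods \citep{lindsay} and to channel capacity \citep{dytso}. In the opposite direction, nonnegative functions with many isolated zeros give lower bounds on the completely positive rank \citep{bomze} and on Carath\'eodory numbers in moment problems, where \citet{didio} use zeros that form a product grid. We follow the same strategy. In our setting the dual functions are not polynomials, and the work lies in producing a grid of zeros from entropies and one bilinear form.

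\section{Setup}\label{sec:setup}

Let $\X=\{0,\ldots,m-1\}$ and $\Y=\{0,\ldots,n-1\}$, with $m,n\geq2$. A \emph{source} is a distribution $P\in\Delta(\X\times\Y)$, viewed as an $m\times n$ matrix. We write $H$ for Shannon entropy and $D$ for relative entropy, with natural logarithms and $0\log0=0$. For vectors $p$ and $q$, the matrix $p\otimes q$ has entries $p_xq_y$.

A finite-valued auxiliary $W$ with $X-W-Y$ expresses the source as
\begin{equation}\label{eq:decomp}
P=\sum_w\tau_w\;p_w\otimes q_w,
\end{equation}
where $\tau_w$ is the probability of $w$, and $p_w$ and $q_w$ are the conditional distributions of $X$ and $Y$. We discard values of probability zero and merge values with the same pair $(p_w,q_w)$. The result is a finitely supported probability measure $\tau$ on $\Delta(\X)\times\Delta(\Y)$, which we call a \emph{decomposition} of $P$. Its \emph{size} is its number of atoms.

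Conditional independence gives
\[
I(X,Y;W)=H(P)-\sum_w\tau_w\bigl[H(p_w)+H(q_w)\bigr].
\]
It is convenient to allow a weight $\lambda>0$ on the first entropy, and to define
\begin{equation}\label{eq:V}
V_\lambda(P)=\max_\tau\sum_w\tau_w\bigl[\lambda H(p_w)+H(q_w)\bigr],
\end{equation}
where $\tau$ ranges over the decompositions of $P$. The maximum is attained because the set of triples $(p\otimes q,H(p),H(q))$ is compact, and so is its convex hull. Since decompositions can be mixed, $V_\lambda$ is concave. A maximizer is called \emph{$\lambda$-optimal}, or simply \emph{optimal} when $\lambda=1$. The optimal decompositions are the solutions of \eqref{eq:C}.

\begin{definition}
Let $k(P)$ be the smallest size of an optimal decomposition of $P$, and let $K(m,n)$ be the largest value of $k(P)$ over all sources on $\X\times\Y$.
\end{definition}

In this notation, Wyner's bound reads $K(m,n)\leq mn$.

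\section{Duality}\label{sec:duality}

Fix $\lambda>0$. To each matrix $A\in\RR^{\X\times\Y}$ we associate the function
\[
F_A(p,q)=\lambda H(p)+H(q)+p^\top Aq
\]
on $\Delta(\X)\times\Delta(\Y)$. The entries of $A$ act as Lagrange multipliers for the constraints \eqref{eq:decomp}.

\begin{definition}
A matrix $A$ is a \emph{certificate} if $F_A\leq0$ everywhere. Its \emph{contact set} is $Z(A)=\{(p,q):F_A(p,q)=0\}$. The certificate is \emph{simplicial} if the matrices $p\otimes q$, for $(p,q)\in Z(A)$, are linearly independent.
\end{definition}

\begin{lemma}\label{lem:dual}
Certificates have the following properties:
\begin{enumerate}
\item If $A$ is a certificate and $P$ has a decomposition supported on $Z(A)$, then the $\lambda$-optimal decompositions of $P$ are exactly those supported on $Z(A)$. If $A$ is simplicial, there is only one.
\item If $P$ has full support, there is a certificate $A$ such that every $\lambda$-optimal decomposition of $P$ is supported on $Z(A)$.
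\end{enumerate}
\end{lemma}

The lemma turns both halves of our problem into questions about contact sets. For a lower bound on $K(m,n)$, it is enough to find one simplicial certificate with a large contact set. For an upper bound, we will show that every contact set is small.

In either case, one of the two arguments of $F_A$ can be eliminated, because the convex conjugate of $-H$ is explicit:
\begin{equation}\label{eq:conjugate}
\max_{q\in\Delta(\Y)}F_A(p,q)=\lambda H(p)+\log\sum_{y\in\Y}e^{(A^\top p)_y}.
\end{equation}
The unique maximizer has $q_y$ proportional to $e^{(A^\top p)_y}$. Thus $A$ is a certificate if and only if a certain sum of $n$ exponentials in $p$ lies below $e^{-\lambda H(p)}$.

\section{Tightness of Wyner's bound}\label{sec:lower}

Throughout this section, $\lambda=1$. Our main result is the following.

\begin{theorem}\label{thm:lower}
For all $m,n\geq2$, there is a source $P$ with full support such that:
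\begin{enumerate}
\item $P$ has a unique optimal decomposition, and its size is $(m-1)(n-1)$.
\item $k(P')\geq(m-1)(n-1)$ for every source $P'$ in a neighborhood of $P$.
\end{enumerate}
In particular, $(m-1)(n-1)\leq K(m,n)\leq mn$.
\end{theorem}

By part (ii), the need for a large auxiliary does not depend on zeros or symmetries of the source. On a set of sources of positive volume, any search over auxiliaries with fewer than $(m-1)(n-1)$ values misses the minimum in \eqref{eq:C}, however well it is carried out. All of these sources have nonnegative rank at most $\min\{m,n\}$.

The remainder of the section describes the construction.

\subsection{Rare symbols}

We look for contact points close to the pair of point masses at $0$. For small $\epsilon>0$, write
\begin{equation}\label{eq:rare}
p=(1-\epsilon|u|,\ \epsilon u),\qquad q=(1-\epsilon|v|,\ \epsilon v),
\end{equation}
where $u\in\RR_+^{m-1}$ and $v\in\RR_+^{n-1}$, and $|\cdot|$ is the sum of the coordinates. Let $S(z)=z-z\log z$. Up to a linear term, which can be absorbed in $A$, the entropy $H(p)$ equals $\epsilon\sum_xS(u_x)$ to first order in $\epsilon$. This leads us to replace $F_A$ by the function
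\begin{equation}\label{eq:G}
G_M(u,v)=\sum_{x\geq1}S(u_x)+\sum_{y\geq1}S(v_y)+(1,u)^\top M\,(1,v),
\end{equation}
where $M\in\RR^{\X\times\Y}$. The coordinates of $u$, and those of $v$, are no longer tied together by a normalization.

\begin{definition}\label{def:regular}
A matrix $M$ is \emph{regular of order $k$} if:
\begin{enumerate}
\item $M_{xy}\leq0$ for all $x,y\geq1$.
\item $G_M\leq0$ on $\RR_+^{m-1}\times\RR_+^{n-1}$, with equality at exactly $k$ points. At each of them, all coordinates are positive and the Hessian of $G_M$ is negative definite.
\item The $k$ matrices $(1,u)\otimes(1,v)$ at these points are linearly independent.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:transfer}
If there is a regular matrix of order $k$, then there is a simplicial certificate whose contact set consists of $k$ pairs of distributions with full support.
\end{proposition}

Each condition in the definition has a role in the proof. By (ii), the $k$ maxima of $G_M$ survive the passage to small $\epsilon>0$. By (iii), their heights can be adjusted separately, so that they can all be brought back to zero. Condition (i) prevents new maxima from appearing at distributions under which the rare symbols are no longer rare.

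\subsection{Stars}

The building block is a group of rare symbols in which one symbol, the \emph{center}, is coupled to $s$ symbols of the other alphabet, the \emph{leaves}. Let $r\geq0$ be the coordinate of the center and $\ell\in\RR_+^s$ the coordinates of the leaves. A \emph{star} is a function of the form
\begin{equation}\label{eq:star}
g(r,\ell)=S(r)+\sum_{i=1}^sS(\ell_i)+\gamma+(a-1)r+\sum_{i=1}^s\ell_i\,(\log c_i-B_ir),
\end{equation}
where $a,\gamma\in\RR$ and $c_i,B_i>0$.

\begin{proposition}\label{prop:star}
For every $s\geq1$ there is a star $g_s\leq0$ with $s$ leaves that vanishes at exactly $s+1$ points $(r_j,\ell^j)$, $j=0,\ldots,s$. At each of them, all coordinates are positive and the Hessian is negative definite. Moreover, the vectors $(1,\ell^j)$ form a basis of $\RR^{s+1}$.
\end{proposition}

To see why quadrature is relevant, maximize \eqref{eq:star} over the leaves. The result is $-\psi(r)$, where
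\begin{equation}\label{eq:psi}
\psi(r)=r\log r-ar-\gamma-\sum_{i=1}^sc_ie^{-B_ir}.
\end{equation}
The second derivative of $r\log r$ is $1/r=\int_0^\infty e^{-Br}\dd B$. Hence $\psi''$ is the error of an $s$-point quadrature rule for this integral. The Gauss--Laguerre rule makes the error nonnegative, and gives $\psi$ a single zero of order $2s+2$. A small change of the parameters splits that zero into $s+1$ double zeros.

\subsection{Two stars}

Suppose $m,n\geq3$. We take one star with center $x=1$ and leaves $y=2,\ldots,n-1$, and a second with center $y=1$ and leaves $x=2,\ldots,m-1$. Every rare symbol belongs to exactly one of them. Their sum
\begin{equation}\label{eq:twostars}
g_{n-2}(u_1;\,v_2,\ldots,v_{n-1})+g_{m-2}(v_1;\,u_2,\ldots,u_{m-1})
\end{equation}
has the form \eqref{eq:G}. It vanishes on the product of the two zero sets, which has $(n-1)(m-1)$ points.

The opposite orientation of the stars is what makes these points linearly independent. The leaves in $\Y$ identify which zero of the first star is in use, and the leaves in $\X$ identify which zero of the second. The matrix $(1,u)\otimes(1,v)$ contains every product of a leaf of one star with a leaf of the other, and so it separates all pairs of zeros.

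\begin{remark}
The rare symbols in this construction have very small probabilities. Theorem~\ref{thm:lower} concerns exact attainment of the minimum in \eqref{eq:C}. It gives no estimate of the loss from using a smaller auxiliary, beyond the fact that the loss is positive.
\end{remark}

\section{Sources with a binary variable}\label{sec:binary}

We now assume $m=2$. A distribution on $\X$ is then of the form $p_t=(1-t,t)$, and we write $h(t)=H(p_t)$.

\subsection{Entropy as a Laplace transform}

For every $\lambda>0$ there is a real random variable $L$, with a density, such that
\begin{equation}\label{eq:landau}
\EE\,e^{-tL}=e^{\lambda t\log t}\qquad\text{for all }t\geq0.
\end{equation}
This is the totally skewed stable law of index one \citep[Proposition 1.2.12]{st}, which goes back to \citet{landau}. Let $L_0$ and $L_1$ be independent copies of $L$, and define a measure on the real line by
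\[
\kappa_\lambda(E)=\EE\bigl[e^{-L_0}\,\mathbf 1\{L_0-L_1\in E\}\bigr].
\]
It has no atoms. Applying \eqref{eq:landau} to $\EE\,e^{-tL_1-(1-t)L_0}$ gives
\begin{equation}\label{eq:laplace}
e^{-\lambda h(t)}=\int e^{tb}\,\kappa_\lambda(\mathrm db)\qquad\text{for all }t\in[0,1].
\end{equation}
Setting $t=0$ shows that $\kappa_\lambda$ is a probability measure.

\subsection{The exact cardinality bound}

\begin{theorem}\label{thm:binary}
Let $m=2$ and $n\geq2$.
\begin{enumerate}
\item If $P$ has full support, then for every $\lambda>0$ it has a unique $\lambda$-optimal decomposition, and its size is at most $n$.
\item For every source and every finite-valued $W$ with $X-W-Y$, there is an auxiliary $W'$ with at most $n$ values such that $X-W'-Y$ and
\[
H(X\mid W')\geq H(X\mid W),\qquad H(Y\mid W')\geq H(Y\mid W).
\]
\item There is a source with full support whose optimal decomposition has size $n$.
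\end{enumerate}
In particular, $K(2,n)=n$.
\end{theorem}

By \eqref{eq:conjugate} and \eqref{eq:laplace}, a certificate is a measure with at most $n$ atoms whose Laplace transform lies below that of $\kappa_\lambda$. At a contact point the two transforms agree to first order, so the atomic measure integrates two functions exactly as $\kappa_\lambda$ does. A quadrature rule with $n$ nodes cannot be exact on a Chebyshev system of $2n+1$ functions. This limits the number of contact points to $n$.

\subsection{A closed formula for continuous sources}

The representation \eqref{eq:laplace} also identifies sources for which the dual constraint binds at every $t$. Let $\kappa=\kappa_1$, and for $t\in[0,1]$ define the probability measure
\[
Q_t(\mathrm db)=e^{tb+h(t)}\,\kappa(\mathrm db).
\]
In the next result $Y$ is real-valued, and $C(X;Y)$ is the infimum of $I(X,Y;W)$ over all auxiliaries with $X-W-Y$, finite or not.

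\begin{proposition}\label{prop:formula}
Let $X\in\{0,1\}$, and suppose that $\EE|Y|$ and $D(P_Y\Vert\kappa)$ are finite. Then
\begin{equation}\label{eq:formula}
C(X;Y)\geq H(X\mid Y)+\EE[XY]-D(P_Y\Vert\kappa).
\end{equation}
Let $T$ be any random variable with values in a compact subinterval of $(0,1)$. If, given $T$, the variables $X\sim p_T$ and $Y\sim Q_T$ are independent, then \eqref{eq:formula} holds with equality and $W=T$ is optimal. In this case, for every optimal $W$, the variable $\Pr(X=1\mid W)$ has the same law as $T$.
\end{proposition}

The law of $T$ is arbitrary, and it may be continuous. Thus a binary $X$ can require an uncountable auxiliary once $Y$ is real-valued.

\section{Coding regions}\label{sec:regions}

Two classical rate regions are described by an auxiliary of the same kind. In \emph{distributed channel synthesis} \citep{cuff}, a pair of rates $(R,R_0)$ is achievable if and only if
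\[
R\geq I(X;W),\qquad R+R_0\geq I(X,Y;W)
\]
for some $W$ with $X-W-Y$. In the \emph{Gray--Wyner network} \citep{gray}, a triple $(R_0,R_1,R_2)$ is achievable if and only if
\[
R_0\geq I(X,Y;W),\qquad R_1\geq H(X\mid W),\qquad R_2\geq H(Y\mid W)
\]
for some $W$, with no Markov condition. The standard cardinality bounds are $mn+1$ and $mn+2$, respectively.

\begin{corollary}\label{cor:regions}
Let $m,n\geq2$.
\begin{enumerate}
\item There is a source for which both regions become strictly smaller when $W$ is restricted to fewer than $(m-1)(n-1)$ values.
\item If $\min\{m,n\}=2$, then $\max\{m,n\}$ values give the whole channel synthesis region for every source, and no smaller number does.
\end{enumerate}
\end{corollary}

Hence the standard bounds for both regions are asymptotically tight. For the synthesis of a channel with binary input or binary output, the bound $2n+1$ can be replaced by $n$, where $n$ is the size of the other alphabet.

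\begin{thebibliography}{99}\small

\bibitem[Benger et~al.(2023)]{benger}
Benger, E., S. Asoodeh, and J. Chen (2023). The cardinality bound on the information bottleneck representations is tight. arXiv:2305.07000.

\bibitem[Bomze et~al.(2014)]{bomze}
Bomze, I.~M., W. Schachinger, and R. Ullrich (2014). From seven to eleven: completely positive matrices with high cp-rank. \emph{Linear Algebra and its Applications} 459, 208--221.

\bibitem[Braun et~al.(2017)]{bjlp}
Braun, G., R. Jain, T. Lee, and S. Pokutta (2017). Information-theoretic approximations of the nonnegative rank. \emph{Computational Complexity} 26, 147--197.

\bibitem[Bruno and Vaccaro(2026)]{bruno}
Bruno, R., and U. Vaccaro (2026). Wyner's common information and the common entropy are NP-hard to compute. arXiv:2610.15402.

\bibitem[Cuff(2013)]{cuff}
Cuff, P. (2013). Distributed channel synthesis. \emph{IEEE Transactions on Information Theory} 59, 7071--7096.

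\bibitem[Davis(1963)]{davis}
Davis, P.~J. (1963). \emph{Interpolation and Approximation}. Blaisdell.

\bibitem[di~Dio and Kummer(2021)]{didio}
di Dio, P.~J., and M. Kummer (2021). The multidimensional truncated moment problem: Carath\'eodory numbers from Hilbert functions. \emph{Mathematische Annalen} 380, 267--291.

\bibitem[Dytso et~al.(2020)]{dytso}
Dytso, A., S. Yagli, H.~V. Poor, and S. Shamai (2020). The capacity achieving distribution for the amplitude constrained additive Gaussian channel: an upper bound on the number of mass points. \emph{IEEE Transactions on Information Theory} 66, 2006--2022.

\bibitem[Gohari and Anantharam(2012)]{gohari}
Gohari, A.~A., and V. Anantharam (2012). Evaluation of Marton's inner bound for the general broadcast channel. \emph{IEEE Transactions on Information Theory} 58, 608--619.

\bibitem[Gray and Wyner(1974)]{gray}
Gray, R.~M., and A.~D. Wyner (1974). Source coding for a simple network. \emph{Bell System Technical Journal} 53, 1681--1721.

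\bibitem[Karakasis and Saad(2026)]{karakasis}
Karakasis, P.~A., and W. Saad (2026). From common information to canonical correlation analysis and beyond: bridging information theory, signal processing, and machine learning. arXiv:2610.28978.

\bibitem[Karlin and Studden(1966)]{karlin}
Karlin, S., and W.~J. Studden (1966). \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}. Interscience.

\bibitem[Kumar et~al.(2014)]{kle}
Kumar, G.~R., C.~T. Li, and A. El Gamal (2014). Exact common information. arXiv:1402.0062.

\bibitem[Landau(1944)]{landau}
Landau, L. (1944). On the energy loss of fast particles by ionization. \emph{Journal of Physics (USSR)} 8, 201--205.

\bibitem[Lindsay(1983)]{lindsay}
Lindsay, B.~G. (1983). The geometry of mixture likelihoods, part II: the exponential family. \emph{Annals of Statistics} 11, 783--792.

\bibitem[P\'olya and Szeg\H{o}(1976)]{polya}
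P\'olya, G., and G. Szeg\H{o} (1976). \emph{Problems and Theorems in Analysis II}. Springer.

\bibitem[Samorodnitsky and Taqqu(1994)]{st}
Samorodnitsky, G., and M.~S. Taqqu (1994). \emph{Stable Non-Gaussian Random Processes}. Chapman and Hall.

\bibitem[Sula and Gastpar(2021)]{sula}
Sula, E., and M. Gastpar (2021). Lower bound on Wyner's common information. arXiv:2102.08157.

\bibitem[Tang and Chen(2026)]{tang}
Tang, D., and J. Chen (2026). On the cardinality of optimal representations in the binary-source information bottleneck. arXiv:2610.06627.

\bibitem[Witsenhausen(1976)]{witsenhausen}
Witsenhausen, H.~S. (1976). Values and bounds for the common information of two discrete random variables. \emph{SIAM Journal on Applied Mathematics} 31, 313--333.

\bibitem[Wyner(1975)]{wyner}
Wyner, A.~D. (1975). The common information of two dependent random variables. \emph{IEEE Transactions on Information Theory} 21, 163--179.

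\bibitem[Yu and Tan(2022)]{yutan}
Yu, L., and V.~Y.~F. Tan (2022). Common information, noise stability, and their extensions. arXiv:2211.01788.

\end{thebibliography}

\newpage
\appendix
\begin{center}
{\bf\Large Appendix}
\end{center}

The proofs use three classical facts. The first follows from Rolle's theorem \citep[Part V, Problem 75]{polya}. For the other two, see \citet{davis}.

\begin{enumerate}[label=(F\arabic*)]
\item \emph{Zeros of exponential polynomials.} Let $t_1,\ldots,t_d$ be distinct real numbers, and let $R_j$ be a real polynomial of degree less than $e_j$. Unless every $R_j$ is zero, the function $\sum_jR_j(b)e^{t_jb}$ has fewer than $\sum_je_j$ real zeros, counted with multiplicity.

\item \emph{Gauss--Laguerre quadrature.} For each $s\geq1$ there are distinct nodes $B_1,\ldots,B_s>0$ and weights $\omega_1,\ldots,\omega_s>0$ such that
\[
\int_0^\infty f(B)e^{-B}\dd B=\sum_{i=1}^s\omega_if(B_i)
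\]
for every polynomial $f$ of degree less than $2s$.

\item \emph{Divided differences.} Let $f$ be smooth on an interval, and let $z_0,\ldots,z_j$ be points of the interval, possibly repeated. The divided difference $f[z_0,\ldots,z_j]$ is the average of $f^{(j)}/j!$ over the points $\sum_i\sigma_iz_i$, with $\sigma$ uniform on the simplex. Newton's formula states that
\[
f(z)=\sum_{i=0}^{j}f[z_0,\ldots,z_i]\prod_{l<i}(z-z_l)+f[z_0,\ldots,z_j,z]\prod_{l=0}^{j}(z-z_l).
\]
\end{enumerate}

\section{Proof of Lemma \ref{lem:dual}}

Write $\langle A,P\rangle=\sum_{x,y}A_{xy}P_{xy}$. Every decomposition of $P$ satisfies
\begin{equation}\label{eq:slack}
\sum_w\tau_w\bigl[\lambda H(p_w)+H(q_w)\bigr]=-\langle A,P\rangle+\sum_w\tau_wF_A(p_w,q_w).
\end{equation}

(i). If $A$ is a certificate, the right-hand side of \eqref{eq:slack} is at most $-\langle A,P\rangle$. Equality holds if and only if $\tau$ is supported on $Z(A)$. This gives the first claim. If $A$ is simplicial, then \eqref{eq:decomp} determines the weight of each contact point.

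(ii). The function $V_\lambda$ is finite and concave on the simplex, and $P$ lies in its relative interior. So there is an affine function that lies above $V_\lambda$ and agrees with it at $P$. On the simplex, this function can be written as $P'\mapsto-\langle A,P'\rangle$ for some matrix $A$. For all $p$ and $q$,
\[
\lambda H(p)+H(q)\leq V_\lambda(p\otimes q)\leq-p^\top Aq,
\]
so $A$ is a certificate. Since $V_\lambda(P)=-\langle A,P\rangle$, equation \eqref{eq:slack} shows that every $\lambda$-optimal decomposition is supported on $Z(A)$. \qed

\section{Proofs of the results in Section \ref{sec:lower}}

\subsection{Proof of Proposition \ref{prop:transfer}}

Let $M$ be regular of order $k$, and let $z_1,\ldots,z_k$ be the zeros of $G_M$. For $z=(u,v)$, write $\Pi(z)=(1,u)\otimes(1,v)$. Define
\[
\eta_\epsilon(r)=r-\sum_{j\geq2}\frac{\epsilon^{j-1}r^j}{j(j-1)}.
\]
This function is analytic in $(\epsilon,r)$ when $|\epsilon r|<1$, and $\eta_0(r)=r$. For $\epsilon>0$ and $0\leq r\leq1/\epsilon$,
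\[
\eta_\epsilon(r)=-\epsilon^{-1}(1-\epsilon r)\log(1-\epsilon r)\leq r.
\]
For a matrix $N\in\RR^{\X\times\Y}$, let
\[
G(z;N,\epsilon)=\eta_\epsilon(|u|)-\sum_{x\geq1}u_x\log u_x+\eta_\epsilon(|v|)-\sum_{y\geq1}v_y\log v_y+\langle N,\Pi(z)\rangle.
\]
Note that $G(\,\cdot\,;M,0)=G_M$.

\paragraph{Step 1: the local maxima persist.} Choose disjoint closed balls $U_w$, centered at the points $z_w$ and contained in the open orthant, on which the Hessian of $G_M$ is negative definite. For $(N,\epsilon)$ close to $(M,0)$, the Hessian of $G(\,\cdot\,;N,\epsilon)$ is also negative definite on each ball. By the implicit function theorem, $G(\,\cdot\,;N,\epsilon)$ has a critical point $z_w(N,\epsilon)$ in the interior of $U_w$, which depends smoothly on $(N,\epsilon)$ and equals $z_w$ at $(M,0)$. By strict concavity it is the unique maximizer on $U_w$.

Let $\varphi_w(N,\epsilon)$ be the value at this point. The function $\varphi_w$ is smooth, and
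\[
\varphi_w(M,0)=0,\qquad\nabla_N\varphi_w(M,0)=\Pi(z_w).
\]

\paragraph{Step 2: the heights can be reset to zero.} Consider matrices $N=M+\sum_w\theta_w\Pi(z_w)$ with $\theta\in\RR^k$. At $\theta=0$ and $\epsilon=0$, the Jacobian of $(\varphi_1,\ldots,\varphi_k)$ with respect to $\theta$ is the Gram matrix of $\Pi(z_1),\ldots,\Pi(z_k)$. It is invertible by Definition~\ref{def:regular}(iii). A second application of the implicit function theorem gives a smooth curve $N(\epsilon)$ with $N(0)=M$ and
\[
\varphi_w(N(\epsilon),\epsilon)=0\qquad\text{for all }w.
\]
Since the curve is smooth, there is a constant $c$ such that $|N_{xy}(\epsilon)-M_{xy}|\leq c\epsilon$ for all $x,y$ and all small $\epsilon>0$. We abbreviate $G^\epsilon=G(\,\cdot\,;N(\epsilon),\epsilon)$ and $z_w^\epsilon=z_w(N(\epsilon),\epsilon)$.

\paragraph{Step 3: there are no other maxima.} Let $\Omega_\epsilon$ be the set of nonnegative $(u,v)$ with $|u|\leq1/\epsilon$ and $|v|\leq1/\epsilon$. On this set, Definition~\ref{def:regular}(i) gives
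\[
\sum_{x,y\geq1}N_{xy}(\epsilon)u_xv_y\leq c\epsilon|u||v|\leq c|u|.
\]
Combining this with $\eta_\epsilon(r)\leq r$, we find a constant $c'$, independent of $\epsilon$, such that
\[
G^\epsilon(u,v)\leq c'(1+|u|+|v|)-\sum_{x\geq1}u_x\log u_x-\sum_{y\geq1}v_y\log v_y\qquad\text{on }\Omega_\epsilon.
\]
The right-hand side is negative outside some compact subset $\Omega$ of the closed orthant. We may assume that $\Omega$ contains all the balls $U_w$.

For small $\epsilon$ we have $\Omega\subseteq\Omega_\epsilon$, and $G^\epsilon\to G_M$ uniformly on $\Omega$ as $\epsilon\to0$. After the interiors of the balls are removed from $\Omega$, what remains is a compact set on which $G_M<0$. Hence $G^\epsilon<0$ on that set for small $\epsilon$. Together with Steps 1 and 2, this shows that $G^\epsilon\leq0$ on $\Omega_\epsilon$, with equality exactly at $z_1^\epsilon,\ldots,z_k^\epsilon$.

Fix $\epsilon>0$ small enough that this holds, that the points $z_w^\epsilon$ are interior to $\Omega_\epsilon$, and that the matrices $\Pi(z_w^\epsilon)$ are linearly independent.

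\paragraph{Step 4: change of variables.} The map \eqref{eq:rare} is a bijection from $\Omega_\epsilon$ to $\Delta(\X)\times\Delta(\Y)$. Under this map,
\[
H(p)=\epsilon\Bigl[\eta_\epsilon(|u|)-\sum_{x\geq1}u_x\log u_x\Bigr]-\epsilon|u|\log\epsilon,
\]
and similarly for $H(q)$. Moreover, $(1,u)$ is the image of $p$ under the invertible linear map
\[
p\mapsto\Bigl(\sum_xp_x,\ p_1/\epsilon,\ \ldots,\ p_{m-1}/\epsilon\Bigr),
\]
and likewise for $(1,v)$ and $q$. The expression
\[
\epsilon\,(1,u)^\top N(\epsilon)\,(1,v)+\epsilon(|u|+|v|)\log\epsilon
\]
is a bilinear form in the vectors $(1,u)$ and $(1,v)$. It therefore equals $p^\top Aq$ for some matrix $A$, and then $F_A(p,q)=\epsilon\,G^\epsilon(u,v)$.

By Step 3, $A$ is a certificate. Its contact set consists of the images of $z_1^\epsilon,\ldots,z_k^\epsilon$, and these are pairs of distributions with full support. Finally, $\Pi(z)$ is the image of $p\otimes q$ under a linear map, so the independence of the matrices $\Pi(z_w^\epsilon)$ implies that $A$ is simplicial. \qed

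\subsection{Proof of Proposition \ref{prop:star}}

Let $\theta=(a,\gamma,c_1,\ldots,c_s,B_1,\ldots,B_s)\in\RR^{2s+2}$, and write $\psi_\theta$ for the function \eqref{eq:psi}. We first produce one zero of high order and then split it.

\begin{lemma}\label{lem:onezero}
There is a parameter $\theta_0$, with $c_i>0$ and with distinct $B_i>0$, such that $\psi_{\theta_0}>0$ on $[0,\infty)\setminus\{1\}$, and
\[
\psi_{\theta_0}^{(j)}(1)=0\quad\text{for }0\leq j\leq2s+1,\qquad\psi_{\theta_0}^{(2s+2)}(1)>0.
\]
\end{lemma}

\begin{proof}
Take the nodes $B_i$ and weights $\omega_i$ from (F2), and set $c_i=\omega_ie^{B_i}/B_i^2$. For any $a$ and $\gamma$, the second derivative of \eqref{eq:psi} on $(0,\infty)$ is then
\[
\rho(r)=\frac1r-\sum_{i=1}^s\omega_ie^{-(r-1)B_i}.
\]

Fix $r>0$ with $r\neq1$, and let $f(B)=e^{-(r-1)B}$. Let $\hat f$ be the polynomial of degree less than $2s$ that agrees with $f$ and $f'$ at the nodes. Since $\int_0^\infty f(B)e^{-B}\dd B=1/r$, applying (F2) to $\hat f$ gives
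\[
\rho(r)=\int_0^\infty\bigl(f(B)-\hat f(B)\bigr)e^{-B}\dd B.
\]
We have $f^{(2s)}>0$. By (F3), the difference $f-\hat f$ is a positive function times $\prod_i(B-B_i)^2$. Hence $\rho(r)>0$.

Next, differentiation at $r=1$ gives
\[
\rho^{(j)}(1)=(-1)^j\Bigl[\int_0^\infty B^je^{-B}\dd B-\sum_i\omega_iB_i^j\Bigr].
\]
By (F2), this is zero for $j<2s$. For $j=2s$ it equals $\int_0^\infty\prod_i(B-B_i)^2e^{-B}\dd B>0$, because $B^{2s}-\prod_i(B-B_i)^2$ has degree less than $2s$.

Now choose $a$ and $\gamma$ so that \eqref{eq:psi} and its first derivative vanish at $r=1$. The resulting function is continuous and strictly convex on $[0,\infty)$, so it is positive at every other point.
\end{proof}

\begin{lemma}\label{lem:split}
There are a parameter $\theta$, with $c_i>0$ and with distinct $B_i>0$, and distinct points $r_0,\ldots,r_s>0$, such that $\psi_\theta\geq0$ on $[0,\infty)$, the zeros of $\psi_\theta$ are exactly $r_0,\ldots,r_s$, and $\psi_\theta''(r_j)>0$ for every $j$.
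\end{lemma}

\begin{proof}
For small $\delta$, let $r_j=1+j\delta$. Let $z_0,\ldots,z_{2s+1}$ be the list $r_0,r_0,r_1,r_1,\ldots,r_s,r_s$, and define
\[
\Phi_j(\theta,\delta)=\psi_\theta[z_0,\ldots,z_j],\qquad j=0,\ldots,2s+1.
\]
By (F3), the map $\Phi$ is smooth near $(\theta_0,0)$, and $\Phi_j(\theta,0)=\psi_\theta^{(j)}(1)/j!$. In particular, $\Phi(\theta_0,0)=0$.

We claim that the Jacobian of $\Phi$ with respect to $\theta$ is invertible at $(\theta_0,0)$. The partial derivatives of $\psi_\theta(r)$ with respect to the parameters are
\[
-r,\qquad-1,\qquad-e^{-B_ir},\qquad c_i\,r\,e^{-B_ir}\qquad(i=1,\ldots,s).
\]
A vector in the kernel of the Jacobian gives a linear combination of these functions with a zero of order at least $2s+2$ at $r=1$. The exponents $0,-B_1,\ldots,-B_s$ are distinct and $c_i\neq0$, so (F1) shows that the vector is zero. This proves the claim.

By the implicit function theorem, there is a curve $\theta(\delta)$, tending to $\theta_0$ as $\delta\to0$, such that $\Phi(\theta(\delta),\delta)=0$. For $\theta=\theta(\delta)$, Newton's formula becomes
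\begin{equation}\label{eq:newton}
\psi_\theta(r)=\psi_\theta[z_0,\ldots,z_{2s+1},r]\prod_{j=0}^s(r-r_j)^2.
\end{equation}

Choose a compact interval $J\subset(0,\infty)$, containing $1$ in its interior, on which $\psi_{\theta_0}^{(2s+2)}>0$. For small $\delta>0$, the points $r_j$ are interior to $J$, and $\psi_\theta^{(2s+2)}>0$ on $J$. By (F3), the divided difference in \eqref{eq:newton} is then positive on $J$. So on $J$ the function $\psi_\theta$ is nonnegative and vanishes only at the points $r_j$, where its second derivative is positive.

It remains to consider the points outside $J$. The term $r\log r$ dominates for large $r$, so there is $\bar r$ such that $\psi_\theta>0$ on $[\bar r,\infty)$ for all $\theta$ close to $\theta_0$. On the closure of $[0,\bar r]\setminus J$, the function $\psi_{\theta_0}$ has a positive minimum, and $\psi_{\theta(\delta)}\to\psi_{\theta_0}$ uniformly. Thus every small $\delta>0$ gives a parameter with the required properties.
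\end{proof}

We can now prove the proposition. Let $g_s$ be the star \eqref{eq:star} with the parameter from Lemma~\ref{lem:split}. For every real $b$, the function $S(z)+bz$ has its unique maximum on $[0,\infty)$ at $z=e^b$, and the maximum is $e^b$. Therefore
\[
\max_{\ell\in\RR_+^s}g_s(r,\ell)=-\psi_\theta(r),
\]
and the unique maximizer is $\ell_i=c_ie^{-B_ir}$. It follows that $g_s\leq0$, and that its zeros are the points $(r_j,\ell^j)$ with $\ell^j_i=c_ie^{-B_ir_j}>0$.

At each of these points, the block of the Hessian corresponding to $\ell$ is diagonal, with entries $-1/\ell_i^j<0$. Its Schur complement is $-\psi_\theta''(r_j)<0$. Hence the Hessian is negative definite.

Finally, by (F1), a nontrivial linear combination of the functions $1,e^{-B_1r},\ldots,e^{-B_sr}$ cannot vanish at all $s+1$ points $r_j$. So the square matrix with rows $(1,\ell^j)$ is invertible. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

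\begin{lemma}\label{lem:regular}
For $m,n\geq3$ there is a regular matrix of order $(m-1)(n-1)$. For $m=2$ and $n\geq2$ there is a regular matrix of order $n$.
\end{lemma}

\begin{proof}
Let $m,n\geq3$. In \eqref{eq:twostars}, each coordinate of $u$ and of $v$ contributes exactly one term $S(\cdot)$. The remaining terms are constant, linear, or of the form $-Bu_xv_y$ with $B>0$. So \eqref{eq:twostars} equals $G_M$ for a matrix $M$ that satisfies Definition~\ref{def:regular}(i).

The two stars depend on disjoint sets of coordinates. By Proposition~\ref{prop:star}, their sum is nonpositive, and its zeros are indexed by the pairs $(i,j)$, where $i\in\{0,\ldots,n-2\}$ labels a zero of the first star and $j\in\{0,\ldots,m-2\}$ a zero of the second. The Hessian at each of them is block diagonal with negative definite blocks. This gives condition (ii).

For condition (iii), delete row $1$ and column $1$ from the matrix $(1,u)\otimes(1,v)$ at the zero $(i,j)$. What remains is $\alpha^j\otimes\beta^i$, where
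\[
\alpha^j=(1,u_2,\ldots,u_{m-1}),\qquad\beta^i=(1,v_2,\ldots,v_{n-1}).
\]
The first vector depends only on $j$, and the second only on $i$. By Proposition~\ref{prop:star}, the $\alpha^j$ form a basis of $\RR^{m-1}$ and the $\beta^i$ form a basis of $\RR^{n-1}$. Their tensor products are therefore linearly independent, and so are the original matrices.

For $m=2$, use the single star $g_{n-1}(u_1;\,v_1,\ldots,v_{n-1})$, which has $n$ zeros. Conditions (i) and (ii) hold as before. Row $0$ of $(1,u)\otimes(1,v)$ is $(1,v)$, and these $n$ rows form a basis of $\RR^n$. This gives condition (iii).
\end{proof}

Let $k=(m-1)(n-1)$. The problem is symmetric in $X$ and $Y$, so we may assume $m\leq n$. By Lemma~\ref{lem:regular} and Proposition~\ref{prop:transfer}, there is a simplicial certificate with at least $k$ contact points, all of full support. Choose $k$ of them and define
\[
P=\frac1k\sum_{w=1}^kp_w\otimes q_w.
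\]
This source has full support. By Lemma~\ref{lem:dual}(i), the displayed decomposition is its only optimal one. This proves (i).

To prove (ii), suppose that $P^l\to P$ and that each $P^l$ has an optimal decomposition of size at most $k-1$. Adding atoms of weight zero if necessary, describe each of these by $k-1$ triples $(\tau_w,p_w,q_w)$. The triples range over a compact set, so they converge along a subsequence. The limit is a decomposition of $P$ of size at most $k-1$, and its value in \eqref{eq:V} is $\lim_lV_1(P^l)$. Since $V_1$ is concave, it is continuous at the relative interior point $P$. The limit is therefore optimal for $P$, which contradicts (i).

The upper bound $K(m,n)\leq mn$ is due to \citet{wyner}. \qed

\section{Proofs of the results in Section \ref{sec:binary}}

\subsection{Proof of Theorem \ref{thm:binary}}

\begin{lemma}\label{lem:contact}
Let $m=2$ and $\lambda>0$. Every certificate is simplicial and has at most $n$ contact points.
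\end{lemma}

\begin{proof}
Let $A$ be a certificate. Set $c_y=e^{A_{0y}}$ and $b_y=A_{1y}-A_{0y}$, and let $\nu=\sum_yc_y\delta_{b_y}$. Denote the distinct values of $b_y$ by $\beta_1,\ldots,\beta_d$, so that $d\leq n$. Define
\[
\xi(t)=e^{-\lambda h(t)}-\sum_yc_ye^{tb_y}=\int e^{tb}\,(\kappa_\lambda-\nu)(\mathrm db),\qquad t\in[0,1],
\]
where the second equality is \eqref{eq:laplace}. By \eqref{eq:conjugate}, we have $\xi\geq0$. The contact points are the pairs $(p_t,q_t)$ with $\xi(t)=0$, where $q_t(y)$ is proportional to $c_ye^{tb_y}$.

The derivative $\xi'(t)$ tends to $-\infty$ as $t\downarrow0$ and to $+\infty$ as $t\uparrow1$. Since $\xi\geq0$, it cannot vanish at either endpoint. Thus every zero $t$ lies in $(0,1)$ and satisfies $\xi'(t)=0$. A Laplace transform can be differentiated under the integral sign in the interior of an interval on which it is finite. So at every zero,
\begin{equation}\label{eq:exact}
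\int e^{tb}\dd\kappa_\lambda=\int e^{tb}\dd\nu
\qquad\text{and}\qquad
\int be^{tb}\dd\kappa_\lambda=\int be^{tb}\dd\nu.
\end{equation}

Suppose that $\xi$ has $d+1$ distinct zeros $t_0,\ldots,t_d$. Consider the functions
\[
R(b)=\mu_0e^{t_0b}+\sum_{j=1}^d(\mu_j+\mu_j'b)e^{t_jb}.
\]
There are $2d+1$ coefficients. We can therefore choose them, not all zero, so that $R(\beta_i)=R'(\beta_i)=0$ for $i=1,\ldots,d$. By (F1), $R$ has at most $2d$ real zeros counted with multiplicity. Hence each $\beta_i$ is a zero of multiplicity exactly two, and there are no others. It follows that $R$ does not change sign. Because $\kappa_\lambda$ is a probability measure without atoms, $\int R\dd\kappa_\lambda\neq0$. But \eqref{eq:exact} gives $\int R\dd\kappa_\lambda=\int R\dd\nu=0$, a contradiction. So $\xi$ has at most $d$ zeros.

Finally, consider a linear relation among the matrices $p_t\otimes q_t$ at the zeros of $\xi$. Summing over $x$ gives the same relation among the vectors $q_t$. This yields a linear combination of at most $d$ exponentials $b\mapsto e^{tb}$ that vanishes at $\beta_1,\ldots,\beta_d$. By (F1), all its coefficients are zero. Hence $A$ is simplicial.
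\end{proof}

(i). By Lemma~\ref{lem:dual}(ii), the $\lambda$-optimal decompositions of $P$ are supported on the contact set of a single certificate. The claim follows from Lemma~\ref{lem:contact} and Lemma~\ref{lem:dual}(i).

\medskip

(ii). For a decomposition $\tau$, write
\[
\zeta(\tau)=\Bigl(\sum_w\tau_wH(p_w),\ \sum_w\tau_wH(q_w)\Bigr)=\bigl(H(X\mid W),H(Y\mid W)\bigr).
\]
Let $\mathcal H$ be the set of values of $\zeta$ on the decompositions of $P$ of size at most $n$. This set is compact. Given any decomposition $\tau^0$ of $P$, we must find a point of $\mathcal H$ that is at least $\zeta^0=\zeta(\tau^0)$ in both coordinates.

Suppose first that $P$ has full support. For $\lambda>0$, let $\zeta^\lambda\in\mathcal H$ be the value of $\zeta$ at the unique $\lambda$-optimal decomposition. Then
\begin{equation}\label{eq:support}
\lambda\zeta^\lambda_1+\zeta^\lambda_2\geq\lambda\zeta^0_1+\zeta^0_2.
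\end{equation}
The point $\zeta^\lambda$ is the unique maximizer of $\lambda\zeta_1+\zeta_2$ on the compact set $\mathcal H$, so it is continuous in $\lambda$. By the intermediate value theorem, one of three cases occurs.
\begin{itemize}
\item $\zeta_1^\lambda=\zeta_1^0$ for some $\lambda$. Then $\zeta_2^\lambda\geq\zeta_2^0$ by \eqref{eq:support}.
\item $\zeta_1^\lambda>\zeta_1^0$ for all $\lambda$. Take a limit point of $\zeta^\lambda$ as $\lambda\to0$. Its first coordinate is at least $\zeta_1^0$, and by \eqref{eq:support} its second is at least $\zeta_2^0$.
\item $\zeta_1^\lambda<\zeta_1^0$ for all $\lambda$. Then $\zeta_2^\lambda>\zeta_2^0$ by \eqref{eq:support}. Take a limit point as $\lambda\to\infty$. Dividing \eqref{eq:support} by $\lambda$ shows that its first coordinate is at least $\zeta_1^0$.
\end{itemize}
In each case we obtain the required point of $\mathcal H$.

For a general source, let $\tau^\delta$ be the mixture that puts weight $1-\delta$ on $\tau^0$ and weight $\delta$ on the pair of uniform distributions. It decomposes a source $P^\delta$ with full support. By the previous case, $P^\delta$ has a decomposition of size at most $n$ at which $\zeta$ is at least $\zeta(\tau^\delta)$ in both coordinates. As $\delta\to0$, a subsequence of these converges to a decomposition of $P$ of size at most $n$, at which $\zeta$ is at least $\zeta^0$.

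\medskip

(iii). By Lemma~\ref{lem:regular} and Proposition~\ref{prop:transfer}, there is a simplicial certificate for $\lambda=1$ with $n$ contact points, all of full support. Let $P$ be the average of their products, and apply Lemma~\ref{lem:dual}(i).

\medskip

Applying (ii) to an optimal decomposition gives $K(2,n)\leq n$, and (iii) gives $K(2,n)\geq n$. \qed

\subsection{Proof of Proposition \ref{prop:formula}}

Let $W$ satisfy $X-W-Y$, and write $T_W=\Pr(X=1\mid W)$. Since the logarithm of $\mathrm dQ_t/\mathrm d\kappa$ at $b$ is $tb+h(t)$, we have almost surely
\[
D(P_{Y\mid W}\Vert\kappa)=D(P_{Y\mid W}\Vert Q_{T_W})+T_W\,\EE[Y\mid W]+h(T_W).
\]
Take expectations. The left-hand side gives $I(Y;W)+D(P_Y\Vert\kappa)$. By conditional independence, the last two terms give $\EE[XY]$ and $H(X\mid W)$. The chain rule and conditional independence also give
\[
I(X,Y;W)=I(Y;W)+H(X\mid Y)-H(X\mid W).
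\]
Combining these identities,
\begin{equation}\label{eq:identity}
I(X,Y;W)=H(X\mid Y)+\EE[XY]-D(P_Y\Vert\kappa)+\EE\,D(P_{Y\mid W}\Vert Q_{T_W}).
\end{equation}
The last term is nonnegative, which proves \eqref{eq:formula}.

Now let the source be generated by $T$ as in the statement. The function $t\mapsto\int|b|\,Q_t(\mathrm db)$ is bounded on compact subintervals of $(0,1)$. Hence $\EE|Y|<\infty$, and by convexity $D(P_Y\Vert\kappa)\leq\EE\,D(Q_T\Vert\kappa)<\infty$. For $W=T$ we have $T_W=T$, and the last term of \eqref{eq:identity} vanishes. So $T$ is optimal and \eqref{eq:formula} is an equality.

If $W$ is any optimal auxiliary, then \eqref{eq:identity} forces $P_{Y\mid W}=Q_{T_W}$ almost surely. Computing the density of $P_Y$ in two ways gives
\[
\EE\,e^{bT_W+h(T_W)}=\EE\,e^{bT+h(T)}\qquad\text{for $\kappa$-almost every }b.
\]
Both sides are entire functions of $b$. Since $\kappa$ has no atoms, they agree on an uncountable set, and hence everywhere. By uniqueness of Laplace transforms, the laws of $T_W$ and $T$ coincide after multiplication by the positive function $e^{h(t)}$. They are therefore equal. \qed

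\section{Proof of Corollary \ref{cor:regions}}

Fix a source $P$, write $C=C(X;Y)$, and let $W^*$ be an optimal auxiliary.

The pair $(R,R_0)=(C,0)$ lies in the channel synthesis region, because $I(X;W^*)\leq I(X,Y;W^*)=C$. Any auxiliary that achieves this pair satisfies $X-W-Y$ and $I(X,Y;W)\leq C$. It is therefore optimal, and has at least $k(P)$ values.

The triple $\bigl(C,H(X\mid W^*),H(Y\mid W^*)\bigr)$ lies in the Gray--Wyner region, and its coordinates sum to $H(X,Y)$. For an arbitrary $W$,
\[
I(X,Y;W)+H(X\mid W)+H(Y\mid W)=H(X,Y)+I(X;Y\mid W).
\]
So any $W$ that achieves this triple satisfies $I(X;Y\mid W)=0$ and $I(X,Y;W)\leq C$. It too is optimal, and has at least $k(P)$ values.

Taking the source of Theorem~\ref{thm:lower} proves (i). Taking the source of Theorem~\ref{thm:binary}(iii), or its transpose, proves the necessity in (ii).

For the sufficiency in (ii), note that when $X-W-Y$,
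\[
I(X;W)=H(X)-H(X\mid W),\qquad I(X,Y;W)=H(X,Y)-H(X\mid W)-H(Y\mid W).
\]
Neither quantity increases when the two conditional entropies increase. The claim follows from Theorem~\ref{thm:binary}(ii), applied with the roles of $X$ and $Y$ exchanged if $Y$ is the binary variable. \qed

\end{document}
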